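\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{arealem}{Area Lemma}
\newtheorem*{lengthlem}{Length Lemma}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\di}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Unicritical Julia sets and hyperbolic area]
{Local connectivity of unicritical Julia sets\\ via hyperbolic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kahn and Lyubich that a connected Julia set of $z\mapsto z^d+c$ is locally connected if the map is at most finitely renormalizable and all its cycles are repelling. Neither the Covering Lemma nor the Quasi-Additivity Law is used. By the Gauss--Bonnet formula, the hyperbolic areas of return domains grow at most linearly along a suitable nest of puzzle pieces. Hence the moduli are at least $\mathrm{const}/n$, and their sum diverges. One further averaging argument recovers the uniform {\it a priori} bounds.
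\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

In 2005 Kahn and Lyubich \cite{KL1} extended Yoccoz's theorem on quadratic Julia sets (see \cite{H,M1}) to unicritical polynomials of any degree. This note gives a simpler proof of their result:

\begin{thmA}
Let $f: z\mapsto z^d+c$, $d\geq 2$, have connected Julia set. If $f$ is at most finitely renormalizable and all its periodic points are repelling, then $J(f)$ is locally connected.
\end{thmA}

We deduce it from a weak form of {\it a priori} bounds. We find a nest of puzzle pieces $V^0\supset W^0\supset V^1\supset W^1\supset\dots\ni 0$ and a $\delta>0$ such that
\begin{equation}\label{weak}
   \mod(V^n\sm W^n)\geq \frac{\delta}{n+1}.
\end{equation}
Since the harmonic series diverges, this is enough. The uniform bounds of \cite{KL1} are not needed for Theorem A, but they cost only one more lemma:

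\begin{thmB}
In the Modified Principal Nest $E^0\Supset E^1\supset E^2\supset\dots$ of \cite{KL1},
$$
    \mod(E^{i-1}\sm E^i)\geq\mu>0,
$$
where $\mu$ depends only on $d$ and $\mod(E^0\sm E^1)$. For all sufficiently large $i$, there is a bound depending only on $d$.
\end{thmB}

\subsection{Techniques}

Branner and Hubbard \cite{BH} and Yoccoz showed that puzzle pieces shrink by surrounding them with annuli whose moduli have infinite sum. Their count needs $d=2$, since a modulus may drop by a factor $d$ at each critical pullback. For real $c$, the higher degree case was settled by Levin and van Strien \cite{LS}.

For complex $c$, the proofs known to us rest on the Covering Lemma of \cite{KL2}. In \cite{KL1} it is combined with the Quasi-Additivity Law; in \cite{KS,QY,TY} it is applied to other nests. These proofs show that a very small modulus forces a still smaller one on an earlier level. Recently Drach \cite{D} found a short proof of the Covering Lemma, using the hyperbolic area method that Ye \cite{Y} introduced for wandering domains.

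We apply hyperbolic area directly to the puzzle. The map from the $n$th piece of our nest to the top one has exponentially large degree, but at most $2n$ critical values, and its degree on each return domain is bounded. A critical value costs only $2\pi$ of area. So the return domains of level $n$ have area at most $a_n=O(n)$. The length--area method then bounds their inverse moduli $w_n$ by
$$
   w_{n+1}\leq C\,(1+\sqrt{a_n w_n}),
$$
and $w_n=O(n)$ follows. These two estimates replace the whole near-degenerate argument. They have no smallness or collar assumptions, so no cases arise, and we never have to produce a large annulus on an earlier level.

The two conformal lemmas of \S\ref{conformal} should not be regarded as new. The first is Ye's estimate, and both have close counterparts in \cite{D}. The idea of bounding degrees through the growth of travel times is from \cite{KL1}, and Lemma \ref{child} is from Avila, Kahn, Lyubich and Shen \cite{AKLS}. What we add is the pair of estimates above, the remark that linear growth suffices, and the area argument for Theorem B. Sections \ref{puzzle} and \ref{shrinking} are classical puzzle theory, included to make the proof complete.

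\subsection{Terminology and Notation}

A {\it disk} is a bounded simply connected domain in $\C$. A {\it pullback} of a disk is a component of its preimage. For disks $A\subset V$, we write $\area_V(A)$ for the area of $A$ in the hyperbolic metric of $V$ (of curvature $-1$). We write $\mod(V\sm A)$ for the modulus of the annulus between $\bar A$ and $\di V$, and set it to $0$ unless $A\Subset V$. The letter $C$ denotes various constants depending only on $d$.

We use three classical properties of moduli (see \cite{A,Mc}):
\begin{itemize}
\item[(M1)] If $U\to V$ is a branched covering of disks of degree $q$, and $A$ is a pullback of a disk $B\subset V$, then $\mod(U\sm A)\geq q^{-1}\mod(V\sm B)$.
\item[(M2)] A decreasing sequence of disks $P_n$ shrinks to a point if there are disjoint annuli of the form $P_i\sm P_j$ whose moduli have infinite sum.
\item[(M3)] A positive lower bound on $\mod(V\sm A)$ gives an upper bound on the hyperbolic diameter of $A$ in $V$, and hence on $\area_V(A)$.
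\end{itemize}

The map $f$ is {\it renormalizable with period $p$} if $f^p$ restricts near $0$ to a polynomial-like map of degree $d$ with connected Julia set \cite{DH}. We allow $p=1$. It is {\it at most finitely renormalizable} if these periods are bounded. (Only renormalizations obtained from puzzle pieces occur below, so it does not matter whether crossed ones are counted.)

\section{Admissible nests}

\subsection{The puzzle}\label{puzzle}

Let $f$ be as in Theorem A. If the critical orbit is finite, then $f$ is subhyperbolic, and connected subhyperbolic Julia sets are locally connected \cite[\S 19]{M2}. So we assume that the critical orbit is infinite.

Each periodic point of $f$ is the landing point of a finite non-empty set of external rays, all of them periodic \cite[\S 18]{M2}. The point is {\it dividing} if there are at least two. Let $Z$ be a finite union of dividing cycles, let $\Gamma$ be the union of $Z$ and all rays landing on $Z$, and let $G$ be the Green function of $J(f)$. The {\it pieces of depth $n$} are the components of $\{G<d^{-n}\}\sm f^{-n}(\Gamma)$. They are Jordan disks, finitely many at each depth, and one of them, the {\it critical piece} $Y_n$, contains $0$. They have the {\it Markov property}:
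\begin{itemize}
\item if two pieces intersect, then the deeper one lies in the other;
\item $f$ maps a piece of depth $n+1$ onto a piece of depth $n$, with degree $d$ if the piece is critical and univalently otherwise.
\end{itemize}
The rays landing at $\alpha\in Z$ cut the plane into sectors, whose germs are permuted by $f$. At each depth, the pieces with $\alpha$ on their boundary correspond one-to-one to the sectors at $\alpha$.

We will also use {\it thickened pieces} \cite{M1}. Given $N$, every piece $P$ can be enlarged to a disk $\hat P$ so that:
\begin{itemize}
\item[(T1)] if $f(P)=Q$, then $\hat P$ is a pullback of $\hat Q$;
\item[(T2)] if $P\subsetneq Q$, then $\hat P\Subset\hat Q$;
\item[(T3)] if $P$ is non-critical of depth at most $N$, then $0\notin\hat P$.
\end{itemize}
At depth $0$, add to $P$ a small linearizing disk around each point of $Z\cap\di P$. Along each boundary ray add a thin strip of nearby rays, running from the equipotential into that disk, and fill in the holes. Then pull back. Property (T2) holds since $f$ expands the potential, the angles and the linearizing coordinates, and (T3) holds if the additions are small.

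The puzzle has {\it period} $p\geq1$ if $f^p(0)\in Y_n$ for all $n$, that is, if $f^p(Y_{n+p})=Y_n$ for all $n$. It is {\it aperiodic} if there is no such $p$.

\begin{lem}\label{aperiodic}
The set $Z$ can be chosen so that the puzzle is aperiodic. In this case $Y_N\Subset Y_0$ for some $N$.
\end{lem}

\begin{proof}
Let $p_0$ bound the renormalization periods, and let $Z$ consist of all dividing points of period at most $p_0$. Suppose the puzzle has minimal period $p$. For large $N$ and a small thickening, $g=f^p:\hat Y_{N+p}\to\hat Y_N$ is polynomial-like of degree $d$, and its critical point does not escape. So $p\leq p_0$. For $n\geq N$ we have $g^{-1}(Y_n)=Y_{n+p}\subset Y_n$, whence $J(g)\subset\bar Y_n$.

The map $g$ has $d$ distinct fixed points, as they are all repelling, while its straightening \cite{DH} has only $d-1$ fixed rays. By Lindel\"of's Theorem, some fixed point $\alpha$ of $g$ is not the endpoint of an invariant curve outside the filled Julia set of $g$. So no ray of $f$ landing at $\alpha$ is fixed by $f^p$. In particular $\alpha$ is dividing, and $\alpha\in Z$. But then all the $Y_n$ correspond to a single sector at $\alpha$. Since $f^p(Y_{n+p})=Y_n$, the map $f^p$ fixes the germ of this sector, and hence its boundary rays. This is a contradiction.

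Suppose now that every $\bar Y_n$ meets $\di Y_0$. A piece that touches a ray of $\Gamma$ touches its landing point, so some $\alpha\in Z$ lies in all the $\bar Y_n$. Again the $Y_n$ correspond to a single sector at $\alpha$. Its germ is periodic, and so the puzzle is periodic.
\end{proof}

Fix an aperiodic puzzle. It is {\it recurrent} if the orbit of $f(0)$ enters every critical piece; by aperiodicity, it then does so infinitely often. {\it We assume recurrence everywhere except in \S\ref{shrinking}.}

\subsection{Returns and children}

Let $V$ be a critical piece. If $z\in V$ first returns to $V$ at time $r\geq1$, then the piece $D\ni z$ with $f^r(D)=V$ is called a {\it return domain} of $V$. The pieces $f^j(D)$, $0<j<r$, are deeper than $V$ and not contained in it, so they are disjoint from $V$. Hence the first return map $R_V$ equals $f^r$ on $D$, and distinct return domains are disjoint. The map $R_V:D\to V$ is univalent unless $D$ is the {\it central domain} $W\ni0$, on which it has degree $d$ and branches only at $0$.

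A piece inside $V$ that is mapped onto $V$ by a positive iterate lies in a return domain. In particular:
\begin{equation}\label{central}
 \text{if $P$ is a critical piece and $f^s(P)=V$ with $s\geq1$, then $P\subset W$.}
\end{equation}

Let $r(V)$ be the least return time of a point of $V$, and let
$$
   m(V)=\inf_D\,\mod(V\sm D),\qquad a(V)=\sup_D\,\area_V(D),
$$
where $D$ runs over the return domains of $V$. A critical piece $V'$ is a {\it child} of $V$ if some iterate $f^t$ maps $V'$ onto $V$ with degree $d$.

\begin{lem}\label{child}
For such a child, $t\leq r(V')$ and $m(V')\geq d^{-1}\mod(V\sm W)$.
\end{lem}

\begin{proof}
The pieces $f^j(V')$, $0<j<t$, are non-critical and shallower than $V'$, hence disjoint from $V'$. This gives the first inequality.

Let $D$ be a return domain of $V'$ with time $r\geq t$, and let $X=f^t(D)$. Since $f^{r-t}(X)=V'\subset W$, there is a first $s\geq0$ with $f^s(X)\subset W$. The piece $P\supset X$ with $f^s(P)=V$ lies in $V$, and $f^s$ is univalent on $P$ by (\ref{central}). So $\mod(V\sm X)\geq\mod(P\sm X)\geq\mod(V\sm W)$. Now apply (M1) to $f^t:V'\to V$.
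\end{proof}

\subsection{Two nests}\label{nests}

Let $V^0\supset V^1\supset\dots$ be critical pieces, with first return maps $R_n$ and central domains $W^n$. We call this nest {\it admissible} if for all $n\geq 1$:
\begin{itemize}
\item[(A1)] $V^n$ is a child or a grandchild of $V^{n-1}$;
\item[(A2)] $R_{n-1}(V^n)\cap V^n=\emptyset$.
\end{itemize}
By (\ref{central}), $V^n\subset W^{n-1}$. Grandchildren are allowed only for the sake of Theorem B.

To build such nests, take a critical piece $V=Y_v$, and let $R=R_V$ and $R|W=f^p$. The $R$-orbit of $0$ must leave $W$. Otherwise, by induction on $j$, it would lie in $Y_{v+jp}$ for every $j$: once this piece contains the critical value, its full preimage in $W$ is $Y_{v+(j+1)p}$. The puzzle would then have period $p$.

Let $k\geq1$ be the first moment with $R^k(0)\notin W$, and let $l>k$ be the next moment with $R^l(0)\in W$. Define critical pieces $\Delta\supset A$ by
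$$
    R^{k+1}(\Delta)=V,\qquad R^l(A)=W.
$$

\begin{lem}\label{second}
The piece $\Delta$ is a child of $V$, the piece $A$ is a child of $W$, and $R(\Delta)\cap\Delta=\emptyset$.
\end{lem}

\begin{proof}
For $0\leq j\leq k$, the points of $R^j(\Delta)$ are first outside $W$ after exactly $k-j$ iterates of $R$. So these pieces are pairwise disjoint, and only $\Delta$ itself is critical. The pieces $R^j(A)$ with $k\leq j<l$ lie outside $W$, so they are not critical either.
\end{proof}

Thus, iterating either $V\mapsto\Delta$ or $V\mapsto A$ produces an admissible nest. For the second operation, $V^0\supset W^0\supset V^1\supset W^1\supset\dots$ is the {\it Modified Principal Nest} $E^0\supset E^1\supset\dots$ of \cite{KL1}. For Theorem A we use the first one.

\begin{lem}\label{start}
There is an admissible nest with $m(V^0)>0$.
\end{lem}

\begin{proof}
Start with $Y_N\Subset Y_0$ and iterate $V\mapsto\Delta$. By (A2), $r(V)$ at least doubles at each step. So we reach a piece $V=Y_v$ whose central domain $W=Y_{v+p}$ has $p\geq N$. Pulling $Y_N\Subset Y_0$ back by $f^{v-N}$ gives $Y_v\Subset Y_{v-N}$. Pulling this back by $f^p$ gives $W\Subset Y_{v+p-N}\subset V$. By Lemma \ref{child}, the next piece of the nest can serve as $V^0$.
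\end{proof}

\subsection{Travel times and degrees}

Fix an admissible nest, and put $r_n=r(V^n)$, $m_n=m(V^n)$ and $a_n=a(V^n)$. Consider the maps
$$
  \psi_n=f^{t_n}:V^n\to V^{n-1},\qquad
  \Psi_n=\psi_1\circ\dots\circ\psi_n=f^{T_n}:V^n\to V^0 .
$$
By (A1) and Lemma \ref{child}, $\deg\psi_n\leq d^2$ and $t_n\leq 2r_n$. By (A2),
\begin{equation}\label{doubling}
  \text{on each return domain of $V^n$, }\ R_n=R_{n-1}^{\,j}\ \text{ with } j\geq2 .
\end{equation}
Hence $r_n\geq2r_{n-1}$, and $t_1+\dots+t_{n-2}\leq 4r_{n-2}\leq r_n$. In other words,
\begin{equation}\label{time}
   T_n\leq r_n+t_n+t_{n-1}\qquad(n\geq2).
\end{equation}

The next lemma collects the combinatorial input for (\ref{weak}).

\begin{lem}\label{summary}
Let $D$ be a return domain of $V^n$, $n\geq1$. Then:
\begin{itemize}
\item[(P1)] $\Psi_n$ has at most $2n$ critical values;
\item[(P2)] $\Psi_n$ is at most $d^5$-to-$1$ on $D$, and maps $D$ into a return domain of $V^0$;
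\item[(P3)] $X=\psi_n(D)$ lies in a return domain $B$ of $V^{n-1}$, and $\mod(B\sm X)\geq m_{n-1}/d$.
\end{itemize}
\end{lem}

\begin{proof}
The map $\Psi_n$ is a composition of at most $2n$ maps with one critical point each. This gives (P1).

Let $r\geq r_n$ be the return time of $D$. For $n\geq2$, the composition
$$
   f^{\,r+t_n+t_{n-1}}:D\to V^n\to V^{n-1}\to V^{n-2}
$$
has degree at most $d^5$, and by (\ref{time}) it factors through $\Psi_n|D$. For $n=1$ the degree bound is trivial. Since $f^r(\Psi_n(D))=\Psi_n(V^n)=V^0$, we obtain (P2).

By the Markov property, $\psi_n=R_{n-1}^{\,i}$ for some $i$. With $j$ as in (\ref{doubling}), the map $\psi_n\circ R_n=R_{n-1}^{\,i+j}$ is defined on $D$. Hence $R_{n-1}^{\,j}$ is defined on $X$. As $j\geq2$, both $X$ and $R_{n-1}(X)$ lie in return domains of $V^{n-1}$. Now (P3) follows from (M1) applied to $R_{n-1}:B\to V^{n-1}$.
\end{proof}

\section{Area Lemma and Length Lemma}\label{conformal}

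\begin{arealem}
Let $g:U\to V$ be a branched covering of disks with at most $k$ critical values. If $g$ is at most $q$-to-$1$ on a disk $A\subset U$, then
$$
    \area_U(A)\leq q\,\bigl(\area_V(g(A))+2\pi k\bigr).
$$
\end{arealem}

\begin{proof}
We follow \cite{Y}. Let $S$ be the set of critical values. Over $V\sm S$ the map $g$ is a covering, hence a local hyperbolic isometry. Together with the Schwarz Lemma, this gives
$$
   \area_U(A)\leq\area_{U\sm g^{-1}(S)}(A)\leq q\,\area_{V\sm S}(g(A)).
$$
Writing $\rho$ for hyperbolic densities, it remains to show that
\begin{equation}\label{punctures}
   \int_V\bigl(\rho_{V\sm S}^2-\rho_V^2\bigr)\,dx\,dy\leq2\pi k .
\end{equation}

Take increasing finite sets $F_j\subset\di V$, with at least three points, whose union is dense in $\di V$. Let $X_j=\hat\C\sm F_j$. By the Gauss--Bonnet formula, each new puncture adds $2\pi$ to the area of a punctured sphere. So the non-negative function $\rho^2_{X_j\sm S}-\rho^2_{X_j}$ has integral at most $2\pi k$.

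For $z\in V$ we have $\rho_{X_j}(z)\leq\rho_V(z)$. The universal coverings $(\D,0)\to(X_j,z)$ therefore form a normal family with non-constant limits. By Hurwitz's Theorem a limit omits every $F_j$; being open, it takes values in $V$. By the Schwarz Lemma, $\rho_{X_j}(z)\to\rho_V(z)$. Likewise $\rho_{X_j\sm S}\to\rho_{V\sm S}$, and Fatou's Lemma gives (\ref{punctures}).
\end{proof}

\begin{lengthlem}
There is an absolute constant $C_0$ such that for any Jordan disks $A\Subset B\subset V$,
$$
   \frac1{\mod(V\sm A)}\leq C_0\left(1+\sqrt{\frac{\area_V(B)}{\mod(B\sm A)}}\ \right).
$$
\end{lengthlem}

\begin{proof}
We measure in the hyperbolic metric of $V$. Let $\ell$ be the square root above, which we may assume finite. The Jordan curves in $B$ surrounding $\bar A$ have extremal length $1/\mod(B\sm A)$, so one of them, $\gamma$, has length at most $\ell+1$. The $1$-neighborhood $\Omega$ of $\gamma$ is covered by at most $\ell+2$ balls of radius $2$. Hence its area is at most $C_0(1+\ell)$.

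Every path from $\bar A$ to $\di V$ crosses $\gamma$, so it has length at least $1$ inside $\Omega$. Using the hyperbolic metric restricted to $\Omega$ in the definition of extremal length, we obtain $\mod(V\sm A)\geq1/\area_V(\Omega)$.
\end{proof}

\section{A priori bounds}

\subsection{Linear bounds}

Consider an admissible nest with $m_0>0$, and let $w_n=1/m_n$. By (M3), $a_0$ is bounded in terms of $m_0$.

\begin{lem}\label{main}
For all $n\geq1$,
$$
    a_n\leq d^5(a_0+4\pi n)\qquad\text{and}\qquad
    w_n\leq\tfrac12\,w_{n-1}+C(1+a_{n-1}).
$$
\end{lem}

\begin{proof}
Let $D$ be a return domain of $V^n$. By (P1) and (P2), the Area Lemma applied to $\Psi_n$ and $D$ gives the first inequality.

Let $X\subset B$ be as in (P3). By (M1) and the Length Lemma,
$$
  \frac1{\mod(V^n\sm D)}\leq\frac{d^2}{\mod(V^{n-1}\sm X)}
  \leq d^2C_0\bigl(1+\sqrt{d\,a_{n-1}w_{n-1}}\,\bigr).
$$
The second inequality follows, since $\sqrt{xy}\leq(x+y)/2$.
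\end{proof}

Thus $a_n=O(n)$, and then $w_n=O(n)$. As $\mod(V^n\sm W^n)\geq m_n$, we have proved (\ref{weak}), and with it:

\begin{cor}\label{diverge}
$\sum_n\mod(V^n\sm W^n)=\infty$.
\end{cor}

\subsection{Proof of Theorem A}\label{shrinking}

Here the aperiodic puzzle of Lemma \ref{aperiodic} need not be recurrent. Let $P_0\supset P_1\supset\dots$ be any pieces, with $P_n$ of depth $n$. We claim that they shrink to a point. Say that this sequence {\it visits $Y_N$ at time $j\geq0$} if $f^j(P_{N+j})=Y_N$.

\medskip
{\it Case 1: some $Y_N$ is visited only finitely often,} say $k$ times. Thicken the puzzle for this $N$. By (T2) and (T3), at most $N+k$ of the disks $f^j(\hat P_n)$, $0\leq j<n$, contain $0$. So $f^n$ has degree at most $d^{N+k}$ on $\hat P_n$. It maps the pair $\hat P_n\Supset\hat P_{n+1}$ onto one of finitely many pairs of depths $0$ and $1$. By (M1), the moduli of $\hat P_n\sm\hat P_{n+1}$ are bounded below, and (M2) applies.

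\medskip
{\it Case 2: every $Y_N$ is visited infinitely often, and the puzzle is not recurrent.} Choose $Y_N$ to which $0$ never returns. Then every iterate that maps a piece onto $Y_N$ is univalent on it. The critical pieces shrink to $0$ by Case 1, so $Y_{N'}\Subset Y_N$ for some $N'$. A visit to $Y_{N'}$ at time $j$ gives a conformal copy $P_{N+j}\sm P_{N'+j}$ of the annulus $Y_N\sm Y_{N'}$. Infinitely many of these copies are disjoint, and (M2) applies.

\medskip
{\it Case 3: every $Y_N$ is visited infinitely often, and the puzzle is recurrent.} Take the nest of Lemma \ref{start}, and write $V^n=Y_{v_n}$, $W^n=Y_{u_n}$. Let $s_n$ be the time of the first visit to $W^n$. By (\ref{central}), the map $f^{s_n}:P_{v_n+s_n}\to V^n$ is univalent. So $P_{v_n+s_n}\sm P_{u_n+s_n}$ is a conformal copy of $V^n\sm W^n$. These annuli are disjoint, since $u_n\leq v_{n+1}$ and $s_n\leq s_{n+1}$. By Corollary \ref{diverge}, (M2) applies again.

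\medskip
The claim is proved. By K\"onig's Lemma, the largest diameter of a piece of depth $n$ tends to $0$. The part of any external ray in $\{G<d^{-n}\}$ lies in the closure of one such piece. Hence the equipotentials, parametrized by the external angle, converge uniformly as the potential tends to $0$. So $J(f)$ is a continuous image of the circle, and is therefore locally connected. \qed

\subsection{Uniform bounds}

To remove the linear growth, we compare many disjoint images of a return domain. Such images are used in \cite{KL1} as input for the Quasi-Additivity Law. Here the additivity of area is enough.

\begin{lem}\label{average}
There is an $n=n(d)$ such that $a_n\leq\frac12a_0+C$ for every admissible nest.
\end{lem}

\begin{proof}
Let $M=2d^7$, choose $n$ with $2^{n-4}\geq M$, and put $U=V^{n-3}$. By (\ref{doubling}), an orbit going from $U$ back to $U$ makes at least $M$ returns to $V^1\subset W^0$.

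Let $D$ be a return domain of $V^n$ with time $r$, and let $S=r+t_n+t_{n-1}+t_{n-2}$. The map $f^S:D\to U$ has degree at most $d^7$. For $l\leq S$ the piece $f^l(D)$ is at least as deep as $U$, so it is either inside $U$ or disjoint from it, and likewise for $W^0$.

Let $l_1<\dots<l_M$ be the first $M$ moments $l\geq T_n$ with $f^l(D)\subset W^0$, and let $D_i=f^{l_i}(D)$. The orbit of $D$ is in $U$ at the times $S-t_{n-2}$ and $S$, and $S-t_{n-2}\geq T_n$ by (\ref{time}). So these moments exist, and $l_M\leq S$.

The pieces $D_i$ are pairwise disjoint. Indeed, all points of $D_i$ need the same number $\nu_i\geq0$ of returns to $W^0$ in order to land in $U$. If $\nu_i>0$ then $\nu_{i+1}=\nu_i-1$, and if $\nu_i=0$ then $\nu_{i+1}\geq M-1$. So $\nu_1,\dots,\nu_M$ are distinct. As $\area_{V^0}(W^0)\leq a_0$, we can fix $i$ with
$$
    \area_{V^0}(D_i)\leq a_0/M .
$$

Let $P\supset D$ be the piece with $f^{l_i}(P)=V^0$. Since $l_i\geq T_n$, it lies in $V^n$. Hence at most $2n$ of the pieces $f^j(P)$ with $j<T_n$ are critical. If $T_n\leq j<l_i$ and $f^j(P)$ is critical, then $j$ is one of $l_1,\dots,l_{i-1}$, by (\ref{central}). So $f^{l_i}:P\to V^0$ has at most $2n+M$ critical values. By the Area Lemma,
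$$
   \area_{V^n}(D)\leq\area_P(D)\leq d^7\Bigl(\frac{a_0}M+2\pi(2n+M)\Bigr)=\frac{a_0}2+C. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem B]
Our estimates for admissible nests use only the Markov property. So they hold equally for the puzzle of the last renormalization of $f$, where the nest of \cite{KL1} is built.

By \S\ref{nests}, the pieces $V^n=E^{2n}$ form an admissible nest, with $W^n=E^{2n+1}$. Applying Lemma \ref{child} twice gives $m_1\geq d^{-2}\mod(E^0\sm E^1)>0$. Every tail of an admissible nest is admissible. So Lemma \ref{average} and the first inequality of Lemma \ref{main} bound $a_n$, $n\geq1$, in terms of $d$ and $m_1$, and give $\limsup a_n\leq C$. By the second inequality of Lemma \ref{main}, the same is true of $w_n$. Finally, by (\ref{central}) and Lemma \ref{child},
$$
  \mod(V^n\sm W^n)\geq m_n,\qquad
  \mod(W^n\sm V^{n+1})\geq m(W^n)\geq\frac1d\mod(V^n\sm W^n). \qedhere
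$$
\end{proof}

\end{document}
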